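\documentclass[11pt]{amsproc}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Proj}{{\bf P}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Km}{\operatorname{Km}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\tO}{\widetilde{\mathrm O}}

\title[Elliptic parameters for an arbitrary product]{Elliptic parameters and defining equations
on the Kummer surface of an arbitrary product of two elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuwata and Shioda found the elliptic parameters and defining equations of all elliptic fibrations on the Kummer surface of two non-isogenous complex elliptic curves. We treat every pair of elliptic curves in every characteristic other than~$2$. The fibrations are listed by $4\times4$ integer matrices, and each parameter is a quotient of two determinants.
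\end{abstract}

\maketitle

\section{Introduction}
\subsection{Problem setting}

Let $k$ be an algebraically closed field with $\chr k\ne2$, let $C_1,C_2$ be elliptic curves over $k$, and put $X=\Km(C_1\times C_2)$. All our elliptic fibrations have a section. Two of them are isomorphic if an automorphism of $X$ carries the fibers of one to the fibers of the other. A coordinate $u$ on the base, viewed in $k(X)$, is an \emph{elliptic parameter}. The following problems are due to Kuwata and Shioda \cite{KS}.

\begin{problem}
For a given elliptic fibration, find $u$, an equation of the generic fiber $E$ over $k(u)$, and the Mordell-Weil lattice (MWL).
\end{problem}

\begin{problem}
Find elliptic parameters for all the elliptic fibrations on $X$, up to isomorphism.
\end{problem}

\subsection{Main results}

Oguiso \cite{O} showed that the fibrations fall into eleven types when
\begin{itemize}
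\item[$(\#)$] $k=\C$ and $\Hom(C_1,C_2)=0$.
\end{itemize}
Kuwata and Shioda \cite{KS} settled Problem~1 for these types, and hence Problem~2 under $(\#)$. If the curves are isogenous, further fibrations appear, and they have been studied one surface or one family at a time. Nishiyama \cite{Nis} determined the fiber types and Mordell-Weil groups for certain squares $C\times C$, and Sengupta \cite{Sen} treated the supersingular case in characteristic~$3$. For any complex $K3$ surface, Festi and Veniani \cite{FV} reduce the counting of fibrations to the enumeration of a genus of definite lattices; this does not produce fiber classes or parameters.

In this paper we remove $(\#)$. We give a finite list of fiber classes for every pair $C_1,C_2$ (Theorem~\ref{main1}), and solve Problem~1 for all of them by one set of formulas (Theorem~\ref{main2}). When $\Hom(C_1,C_2)$ has rank at most one, we obtain a bijection between the fibrations and explicit classes of matrices, whatever the degree of the isogeny.

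\subsection{Notation}

Write $C_1$ and $C_2$ in the form $y_n^2=(\text{monic cubic in }x_n)$, so that $k(X)=k(x_1,x_2,y_1y_2)$. Put $I=C_1[2]$ and $J=C_2[2]$. For $i\in I$ let $\ell_i=x_1-x_1(i)$ if $i\ne0$, and $\ell_0=1$. Define $\ell'_j$ for $j\in J$ in the same way. Let $R_{ij}=(x_1(i),x_2(j))\in\Proj^1\times\Proj^1$.

As in \cite{KS}, the twenty-four \emph{basic curves} are the exceptional curves $A_{ij}$, the images $F_i$ of $i\times C_2$, and the images $G_j$ of $C_1\times j$. They span a sublattice $S$ of rank~$18$ of the N\'eron-Severi lattice $N$. The fibers of $x_1$ and $x_2$ have the classes $\Phi=2F_i+\sum_jA_{ij}$ and $\Psi=2G_j+\sum_iA_{ij}$. For a matrix $m=(m_{ij})$ indexed by $I\times J$ we write
\[
(a,b,m)=\tfrac12\Bigl(a\Phi+b\Psi-\sum m_{ij}A_{ij}\Bigr).
\]
Its products with $\Psi$, $\Phi$ and $A_{ij}$ are $a$, $b$ and $m_{ij}$. Its products with $F_i$ and $G_j$ are
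\[
f_i=\tfrac12\Bigl(b-\sum_jm_{ij}\Bigr),\qquad g_j=\tfrac12\Bigl(a-\sum_im_{ij}\Bigr).
\]

Let $H=\Hom(C_1,C_2)$, and let $r\in\{0,1,2,4\}$ be its rank. We check in \S2.1 that $N$ is the set of quadruples $(a,b,m;\varphi)$ with $\varphi\in H$, all $m_{ij},f_i,g_j\in\Z$, and
\begin{equation}\label{glue}
\sum_j(m_{ij}-m_{0j})\,j=\varphi(i)\qquad(i\in I),
\end{equation}
and that
\begin{equation}\label{form}
(a,b,m;\varphi)^2=ab-\tfrac12\sum m_{ij}^2-\deg\varphi .
\end{equation}
For a map $\sigma:I\to J$, let $[\sigma]$ be the matrix with $1$ at the places $(i,\sigma(i))$ and $0$ elsewhere. The image $\Gamma_\varphi$ in $X$ of the graph of $\varphi$ has the class $(\gamma_\varphi;\varphi)$, where $\gamma_\varphi=(\deg\varphi,1,[\varphi|_I])$.

We call $e=(a,b,m;\varphi)\in N$ a \emph{symbol} if
\begin{itemize}
\item[(S1)] all $m_{ij},f_i,g_j$ are nonnegative;
\item[(S2)] $\sum_im_{i\sigma(i)}\le a+b$ for each of the $24$ bijections $\sigma:I\to J$;
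\item[(S3)] $2ab-\sum m_{ij}^2=2\deg\varphi$;
\item[(S4)] the integers $m_{ij},f_i,g_j$ and $e\cdot\Gamma_\psi$, for $\psi$ in a basis of $H$, have no common factor.
\end{itemize}
If $\varphi$ generates $H$, then $N=S+\Z e$, and the numbers $e\cdot\Gamma_\psi$ may be omitted from (S4). We use two kinds of \emph{moves}, which do not change $\varphi$:
\begin{itemize}
\item[(M1)] replace $m_{ij}$ by $m_{i+i_0,\,j+j_0}$, for some $(i_0,j_0)\in I\times J$;
\item[(M2)] if (S2) is an equality for $\sigma$, interchange $a$ and $b$, and replace each $m_{i\sigma(i')}$ by $m_{i'\sigma(i)}$.
\end{itemize}
A symbol is \emph{reduced} if $e\cdot Z\ge0$ for all $Z=(a',b',m';\psi)\in N$ with $Z^2=-2$, $0\le a'\le a$, $0\le b'\le b$ and $a'+b'>0$. By \eqref{form} these $Z$ are finite in number.

\subsection{Examples}

\begin{example}[Kummer pencils and Inose's pencil]
The parameter $x_1$ has the symbol $\Phi=(2,0,0;0)$. The parameter $y_2/y_1$ has the symbol $(3,3,m;0)$, where $m_{00}=3$, $m_{ij}=1$ for $i,j\ne0$, and the other entries vanish. If $H=\Z\varphi\ne0$, then $\Phi+\Gamma_\varphi$ is also a symbol. Its linear system has the fixed part $\Gamma_\varphi$, and gives $x_1$ again.
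\end{example}

\begin{example}\label{ex2}
Let $H=\Z\varphi$ with $\deg\varphi=2$. Put $m_{ij}=1$ if $i\notin\ker\varphi$ and $j\in\varphi(I)$, and $m_{ij}=0$ otherwise. The symbol $(2,2,m;\varphi)$ gives a fibration with singular fibers $4\mathrm I_4+4\mathrm I_2$, which is not in Oguiso's list. It is worked out in \S6.1.
\end{example}

\subsection{Results}

The fibration attached to a symbol $e$ in the next theorem is given by the moving part of $|e|$. Put $\Delta=|\det N|$.

\begin{thm}\label{main1}
There are absolute, effectively computable constants $c,c'$ such that the following hold for all $C_1,C_2$.
\begin{enumerate}
\item Let $r=0$. The isomorphism classes of elliptic fibrations on $X$ correspond bijectively to the symbols, taken up to moves and the action of $\Aut(C_1)\times\Aut(C_2)$ on $I\times J$.
\item Let $r=1$, and fix a generator $\varphi$ of $H$. The isomorphism classes correspond bijectively to the symbols with last entry $\varphi$, taken up to moves.
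\item Let $r=2$ or $4$. Every reduced symbol is the fiber class of an elliptic fibration. Every elliptic fibration is isomorphic to one given by a reduced symbol with $\deg\varphi\le\Delta^c$.
\end{enumerate}
All symbols satisfy $a+b\le c'\max(1,\deg\varphi)$, so these lists are finite.
\end{thm}

To write down the parameters, we attach a space of functions $V(Z)$ to each $Z=(a,b,m;\varphi)\in N$. Put $Z_0=(a,b,m)+\gamma_\varphi$ if $\varphi\ne0$, and $Z_0=(a,b,m)$ if $\varphi=0$. Then $Z_0=(a',b',m')$ lies in $S$, so we can choose $\alpha_i,\beta_j\in\{0,1\}$ with $m'_{ij}\equiv\alpha_i+\beta_j \pmod 2$. Write $|\alpha|=\sum\alpha_i$ and $|\beta|=\sum\beta_j$. The space $V(Z)$ consists of the functions
\begin{equation}\label{ansatz}
p(x_1,x_2)\prod_i\ell_i^{\alpha_i}\prod_j(\ell'_j)^{\beta_j}+q(x_1,x_2)\,y_1y_2,
\end{equation}
where $p$ and $q$ are forms on $\Proj^1\times\Proj^1$, written affinely, of bidegrees
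\[
\Bigl(\frac{a'-|\alpha|}2,\frac{b'-|\beta|}2\Bigr)\quad\text{and}\quad
\Bigl(\frac{a'+|\alpha|}2-2,\frac{b'+|\beta|}2-2\Bigr),
\]
subject to the following linear conditions.
\begin{itemize}
\item[(L1)] At $R_{ij}$, the Taylor coefficients of $p$ of order less than $(m'_{ij}-\alpha_i-\beta_j)/2$ vanish, and so do those of $q$ of order less than $(m'_{ij}+\alpha_i+\beta_j)/2-1$.
\item[(L2)] If $\varphi\ne0$, the function vanishes at $(T,-\varphi(T))$ for $Z_0\cdot\gamma_\varphi+1$ chosen points $T\in C_1$, having distinct $x_1$-coordinates and $2\varphi(T)\ne0$.
\end{itemize}
The last notation we need is $\rho=(6,6,\mathbf 1)\in S$, where $\mathbf 1$ is the matrix with all entries~$1$, and $w_\sigma=(1,1,[\sigma])$ for a bijection $\sigma$.

\begin{thm}\label{main2}
Let $e=(v;\varphi)$ be a symbol listed in Theorem~\ref{main1}, and let $e^\flat$ be the fiber class of its fibration.
\begin{enumerate}
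\item For $Z=e$, conditions {\rm(L1)} and {\rm(L2)} are $n$ independent equations in the $n+2$ coefficients of $p$ and $q$, for some $n$. Let $M$ be their matrix, and let $\mathbf f$ be the row of functions which multiply these coefficients in \eqref{ansatz}. If two constant rows $\mathbf c,\mathbf c'$ complete $M$ to an invertible matrix, then an elliptic parameter is
\[
u=\det\begin{pmatrix}M\\ \mathbf c\\ \mathbf f\end{pmatrix}\Big/
\det\begin{pmatrix}M\\ \mathbf c'\\ \mathbf f\end{pmatrix}.
\]
\item Among the classes $O\in N$ with $O^2=-2$ and $O\cdot e^\flat=1$, take one with least $\rho\cdot O$. Let $\xi\notin k(u)$ be a quotient of two elements of $V(2O+4e^\flat)$, and put
$\partial=y_1y_2\,(u_{x_1}\partial_{x_2}-u_{x_2}\partial_{x_1})$.
Then $(\partial\xi)^2=Q(\xi)$ for a unique polynomial $Q(t)=\sum_{s=0}^4q_st^s$ over $k(u)$, and $E$ is
\begin{equation}\label{weier}
y^2=x^3+q_2x^2+(q_1q_3-4q_0q_4)x+q_0q_3^2+q_1^2q_4-4q_0q_2q_4 .
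\end{equation}
If $\chr k\ne3$, then
$Q(t)=\sum_{s=0}^4\frac{(t-\xi)^s}{s!}\bigl(\frac1{\partial\xi}\,\partial\bigr)^s\bigl((\partial\xi)^2\bigr)$.
\item Let $W=(e^\perp\cap N)/\Z e$, with root sublattice $W_0$. Then $E(k(u))\cong W/W_0$, and the MWL is the orthogonal projection of $W$ to $W_0^\perp$, with the sign changed. If $r=1$, then $W=v^\perp\cap S$. In this case the basic curves and the vectors $2w_\sigma$ orthogonal to $v$ form a Dynkin diagram, and $W_0$ is obtained from it as follows. Keep the components consisting of basic curves, discard those containing no basic curve, and replace the mixed components $B_l$, $C_l$, $F_4$ by $lA_1$, $D_l$, $D_4$.
\end{enumerate}
\end{thm}

Here is one consequence of the list.

\begin{cor}\label{c35}
Let $H=\Z\varphi\ne0$. If $X$ has an elliptic fibration of Mordell-Weil rank~$17$, then $\deg\varphi\ge35$. If $\deg\varphi=35$, there is exactly one such fibration up to isomorphism. Its symbol is $(7,7,\mathbf 1+[\varphi|_I];\varphi)$.
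\end{cor}

\subsection{Basic strategy of construction}

Conditions (S1) and (S2) define a Coxeter polyhedron in $S\otimes\R$, which does not depend on the curves. Keum and Kond\=o \cite{KK} used a polyhedron of this kind to find the automorphisms of the generic $X$. We give a direct proof in our coordinates.

The main step is to control the remaining entry $\varphi$ of a fiber class. For $r=1$ we show that it can always be made a generator of $H$, that the resulting vector of the polyhedron is unique up to moves, and that the linear system is then a pencil. The lattice tools are Eichler's transvections \cite{Ei} and Nikulin's discriminant forms \cite{Nik}. The idea of listing definite lattices as complements of vectors in a hyperbolic Coxeter polyhedron is found in Borcherds \cite{Bo}. For $r\ge2$ we bound $\varphi$ by using small isotropic vectors.

Once the fiber class is known, the parameter comes from a Riemann-Roch computation, as in the neighbor method of Elkies used by Kumar \cite{Ku}. Here no intermediate fibration is needed, and the only curve used besides the basic ones is the graph of one isogeny. Such graphs serve in Kumar-Kuwata \cite{KuKu} to construct sections.

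\subsection{Remark}

For $r=0$ the symbols do not depend on $k$. Thus Oguiso's list of lattices $W$ remains complete in every odd characteristic.

For $r=1$ no table can cover all degrees. Indeed, the polyhedron has $\gg t^{18}$ primitive vectors of $S^*\setminus S$ with $a+b\le t$, and their norms are at most $t^2/4$. So Theorem~\ref{main1} gives $\gg D^9$ fibrations for the degrees $\deg\varphi\le D$ taken together.

For $r=2,4$ our result is less precise than for $r\le1$. The list may contain isomorphic fibrations, which have to be recognized by comparing their equations, and we have not tried to make $c$ small. If $\chr k=3$ and $r=4$, some of the fibrations are quasi-elliptic. We include them throughout; they are those for which the discriminant of \eqref{weier} vanishes.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Divisor classes and $(-2)$-curves}

For an even lattice $L$, let $\tO(L)$ be the group of isometries acting trivially on $L^*/L$. If $L$ is a nondegenerate sublattice of $L'$, then extension by the identity on $L^\perp$ embeds $\tO(L)$ in $\tO(L')$.

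The \emph{positive cone} is the half of the cone $\{v^2>0\}$ containing $h=\Phi+\Psi$. Note that $h\cdot(a,b,m)=a+b$. The classes $\Phi,G_0$ span a unimodular hyperbolic plane $U\subset S$. The isometry which is $-1$ on $U$ and $1$ on $U^\perp$ belongs to $\tO(S)$ and interchanges the two halves of the cone.

\subsection{The N\'eron-Severi lattice}

The dual lattice $S^*$ consists of the $v=(a,b,m)$ with $m_{ij},f_i,g_j\in\Z$. For such $v$, denote the left side of \eqref{glue} by $\bar v(i)$. We have $\bar v(0)=0$. Since all column sums have the same parity, we also have $\sum_i\bar v(i)=0$. Hence $\bar v:I\to J$ is linear.

\begin{lem}\label{NS}
The map $v\mapsto\bar v$ induces $S^*/S\cong\Hom(I,J)$, and $v^2\equiv\det\bar v\pmod2$. The lattice $N$ is as described in \S1.3.
\end{lem}

\begin{proof}
The basic curves map to $0$. Conversely, let $\bar v=0$. Subtracting some $G_j$ and $F_i$, we make row $0$ and column $0$ even. Then all row sums are even, and $\bar v=0$ forces all entries to be even. Subtracting multiples of the $A_{ij}$, we reach $(a,b,0)$ with $a,b$ even, which is in $S$. A linear map $f$ is the image of $(\det f,1,[f])$, where $\det f\in\{0,1\}$, and this vector has norm $\det f-2$. This proves the first sentence.

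The sections of the fibration $x_1$ are the maps $C_1\to C_2$ commuting with $-1$. They form the group $H\oplus J$, and the torsion sections are the $G_j$. Hence $N/S\cong H$ by \cite{Sh}, and $\Gamma_\varphi$ maps to $\varphi$. Intersecting with $\Phi,\Psi$ and $A_{ij}$, we see that $\Gamma_\varphi$ projects to $\gamma_\varphi\in S^*$. As $\bar\gamma_\varphi=\varphi|_I$, we get \eqref{glue}. As $\Gamma_\varphi^2=-2$ and $\gamma_\varphi^2=\deg\varphi-2$, we get \eqref{form}.
\end{proof}

\subsection{Forty-eight walls}

By a \emph{root} in this section we mean a vector of norm $-2$ in $S$, or of norm $-1$ in $S^*$. The reflection $s_w$ in a root $w$ preserves $S$. Let $\mathscr W$ be the group generated by these reflections.

Let $P\subset S\otimes\R$ be the cone on which the $24$ basic curves and the $24$ roots $w_\sigma$ are nonnegative. These inequalities are (S1) and (S2), and $\rho$ satisfies them strictly. The $w_\sigma$ are orthogonal to all $F_i$ and $G_j$. For $\sigma\ne\tau$ we have
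\begin{equation}\label{ww}
w_\sigma\cdot w_\tau=1-\tfrac12\#\{i:\sigma(i)=\tau(i)\}\in
\begin{cases}\{\frac12,1\}&\text{if $\sigma^{-1}\tau$ is even,}\\
\{0,1\}&\text{if $\sigma^{-1}\tau$ is odd.}\end{cases}
\end{equation}
Let $\Sigma\cong(\mathfrak S_4\times\mathfrak S_4)\rtimes\Z/2\Z$ be the automorphism group of the dual graph of the basic curves. It acts on $S$, preserves $P$, and fixes $\rho$.

\begin{prop}\label{walls}
The cone $P$ lies in the closed positive cone and is a fundamental chamber for $\mathscr W$. The group $\mathrm O^+(S)$ of isometries preserving the positive cone is $\mathscr W\rtimes\Sigma$.
\end{prop}

\begin{proof}
We apply Vinberg's algorithm \cite{Vi} with the base vector $h$. It begins with simple roots for the roots orthogonal to $h$. It then runs through the roots $w$ with $h\cdot w>0$ in increasing order of $(h\cdot w)^2/|w^2|$, and accepts those having nonnegative product with all roots already accepted. The accepted roots are the walls of a chamber $P'$.

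Let $w=(a,b,m)$ be a root. If $a$ or $b$ is odd, then $\sum m_{ij}^2\ge4$. So $a+b=0$ forces $a=b=0$. Then $m$ has a single entry $\pm2$, or is a $2\times2$ block of entries $\pm1$. The latter vector has norm $-2$ but is not in $S$. We therefore begin with the $A_{ij}$. The roots with $a+b=1$ and $m\ge0$ have $ab=0$, four entries~$1$, and norm $-2$; the condition $\bar w=0$ makes them the $F_i$ and $G_j$. The roots with $a+b=2$ satisfying (S1) are the $w_\sigma$. They have $(h\cdot w)^2/|w^2|=4$, while this number is at least $9/2$ if $a+b\ge3$. Thus our $48$ roots are accepted first.

Suppose that $w$ is a further wall. It is nonnegative on these $48$ roots. Since $S$ does not depend on the curves, we may assume $(\#)$ for the moment, so that $N=S$. The chamber $P'$ contains the ample class $h-\varepsilon\sum A_{ij}$ for small $\varepsilon>0$, and so lies in the nef cone. The involution $\iota:y_1y_2\mapsto-y_1y_2$ acts trivially on $S$, and hence preserves every $(-2)$-curve. Its fixed locus is $K=\sum F_i+\sum G_j$.

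If $w^2=-2$, then $w$ is a $(-2)$-curve not contained in $K$. It has two fixed points under $\iota$, so $K\cdot w=2$. If $w^2=-1$, then $s_w$ fixes an ample class in the wall, so it permutes the $(-2)$-curves. The image of a component of $K$ meets four disjoint $(-2)$-curves once each. It thus has four fixed points under $\iota$, and lies in $K$. So $s_wK=K$ and $K\cdot w=0$.

Put $w'=w+\frac12\sum_B(w\cdot B)B$, where $B$ runs through the eight components of $K$. Then $w'$ is orthogonal to all $B$. Its matrix is therefore nonnegative, with all row and column sums equal to its two other coordinates. By Birkhoff's theorem on doubly stochastic matrices, $w'=\sum c_\sigma w_\sigma$ with $c_\sigma\ge0$. Hence
\[
0\le w\cdot w'=w^2+\tfrac12\sum_B(w\cdot B)^2 .
\]
This leaves only the case where $w^2=-2$ and $w\cdot B=2$ for one $B$, say $B=F_0$. Then $w'=w+F_0$ is isotropic, all entries in its row $0$ are positive, and it is orthogonal to each $w_\sigma$ with $c_\sigma>0$.

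Among these $w_\sigma$, no two have product $1$, and no three have mutual products $\frac12$. Otherwise their sum would be isotropic and orthogonal to $w'$, hence proportional to $w'$, although it has a zero in row $0$. By \eqref{ww}, the Gram matrix of these $w_\sigma$ is then a sum of blocks $(-1)$ or $\left(\begin{smallmatrix}-1&1/2\\1/2&-1\end{smallmatrix}\right)$. It is negative definite, which contradicts $w'^2=0$.

So $P'$ has just our $48$ walls. A symmetry of $P'$ permutes the basic curves, which gives $\mathrm O^+(S)=\mathscr W\rtimes\Sigma$. In particular $P'$ has finite hyperbolic volume, and therefore $P$ lies in the closed positive cone.
\end{proof}

The last assertion of Theorem~\ref{main1} follows. Let $v_1,\dots,v_l\in S$ be the primitive generators of the edges of $P$, and let $(v;\varphi)$ be a symbol. If $\varphi=0$, then $v$ is isotropic and primitive, so it is one of the $v_s$. Otherwise write $v=\sum c_sv_s$ with $c_s\ge0$. Each $v\cdot v_s$ is a positive integer, so $\sum c_s\le v^2=\deg\varphi$.

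\begin{lem}\label{positive}
Let $C_1,C_2$ be arbitrary, and let $R=(w;\psi)$ be a $(-2)$-curve on $X$. Then $v\cdot w\ge0$ for all $v\in P$. In particular the classes in $P\cap S$ are nef, and $\rho$ is ample.
\end{lem}

\begin{proof}
We may assume that $R$ is not one of the $A_{ij}$, so that $h\cdot w>0$. We have $w^2=\deg\psi-2$. If $\deg\psi\ge2$, then $w$ is in the closed positive cone. Otherwise $w$ is a root, so it does not change sign on $P$, and it is positive at $h\in P$.
\end{proof}

\subsection{Moves}

Let $t_\sigma\in\Sigma$ interchange $F_i$ and $G_{\sigma(i)}$ for all $i$. The move (M2) applies $t_\sigma$ to a vector orthogonal to $w_\sigma$. Write $s_\sigma$ for the reflection in $w_\sigma$.

\begin{lem}\label{moves}
We have $t_\sigma s_\sigma\in\tO(S)$. Every nonzero $v\in S^*$ with $v^2\ge0$ is $\tO(S)$-equivalent to a vector in $P$. Two nonzero vectors in $P\cap S^*$ are $\tO(S)$-equivalent if and only if they are related by moves.
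\end{lem}

\begin{proof}
Every bijection $I\to J$ is affine. Identify $I$ and $J$ by the linear part of $\sigma$. By Lemma~\ref{NS}, $s_\sigma$ acts on $\Hom(I,J)$ by $f\mapsto f+\operatorname{tr}f$. Since $t_\sigma w_\tau=w_{\sigma\tau^{-1}\sigma}$, the map $t_\sigma$ sends an invertible $f$ to $f^{-1}=f+\operatorname{tr}f$. The invertible elements span $\Hom(I,J)$, so $t_\sigma s_\sigma\in\tO(S)$.

Next, we may put $v$ in the closed positive cone. If $v$ is negative on a basic curve, reflect in that curve. If it is negative on $w_\sigma$, apply $t_\sigma s_\sigma$. The positive integer $\rho\cdot v$ decreases, so we arrive in $P$.

An element of $\Sigma$ acts on the invertible $f$ either by $f\mapsto f_1ff_2$ or by $f\mapsto f_1f^{-1}f_2$. As $\mathrm{GL}_2(\Z/2\Z)$ is nonabelian with trivial center, $\Sigma\cap\tO(S)$ consists exactly of the translations (M1). Thus both moves are realized in $\tO(S)$.

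Conversely, let $v'=gv$ with $v,v'\in P$ and $g\in\tO(S)$. Write $g=ts$ with $t\in\Sigma$, $s\in\mathscr W$. Then $sv=t^{-1}v'\in P$. Hence $sv=v$, and $s$ is a product of reflections in walls containing $v$. Comparing the actions on $S^*/S$, we get $t=t_0t_{\sigma_1}\cdots t_{\sigma_l}$, where $t_0$ is a translation and all $w_{\sigma_n}$ are orthogonal to $v$. For any $t'\in\Sigma$ we have $t't_{\sigma_n}t'^{-1}=t_\tau$, where $w_\tau=t'w_{\sigma_n}$ is orthogonal to $t'v$. So $t'v\mapsto t't_{\sigma_n}v$ is a move, and $v'=tv$ is reached from $v$ by moves.
\end{proof}

\subsection{Automorphisms}

Let $\mathscr E$ be the set of $e\in N$ with $e^2=0$, $e\cdot N=\Z$ and $h\cdot e>0$. The symbols are exactly the $(v;\varphi)\in\mathscr E$ with $v\in P$. Reflections in $(-2)$-curves carry each $e\in\mathscr E$ to a unique nef class $e^\flat$. The nef classes in $\mathscr E$ are exactly the fiber classes of the fibrations with a section (see \cite{Hu}). We write $\pi_e$ for the fibration defined by $e^\flat$.

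The following form of the Torelli theorem is well known; compare \cite{FV} for $k=\C$.

\begin{prop}\label{torelli}
If $e,e'\in\mathscr E$ are $\tO(N)$-equivalent, then $\pi_e$ and $\pi_{e'}$ are isomorphic, by an automorphism acting trivially on $N^*/N$. If $r=1$ and $\pi_e\cong\pi_{e'}$, then $e,e'$ are $\tO(N)$-equivalent.
\end{prop}

\begin{proof}
Reflections in $(-2)$-curves lie in $\tO(N)$. So for the first assertion we need only that an element of $\tO(N)$ preserving the ample cone comes from an automorphism. In characteristic $0$ this follows from the global Torelli theorem \cite{Hu}. In positive characteristic with $r\ne4$, one of the curves is ordinary and $X$ has finite height. Then $X$ lifts to characteristic $0$ with the same N\'eron-Severi lattice and ample cone, and automorphisms of the lift specialize compatibly \cite[Theorem~2.1, Corollaries~2.4 and~4.2]{LM}. For $r=4$ we use Ogus's theorem \cite{Og}, extended to characteristic $3$ in \cite{BL}: an isometry preserving the ample cone and the period, a subspace of $(N^*/N)\otimes k$, comes from an automorphism.

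Let $r=1$. In characteristic $0$ the transcendental lattice has odd rank~$3$, so its only Hodge isometries are $\pm1$ \cite[Ch.~3]{Hu}. Hence every automorphism acts on $N^*/N$ by $\pm1$. The same holds in positive characteristic. Indeed, $X$ is then ordinary, and all its line bundles and automorphisms extend to the canonical lift (\cite{Ny}, \cite[Theorem~4.11]{Sr}, \cite[Proposition~2.3]{LT}). So if $\pi_e\cong\pi_{e'}$, then some isometry acting by $\pm1$ on $N^*/N$ takes $e$ to $e'$. The sign can be corrected by the isometry which is $1$ on a unimodular plane containing $e'$, and $-1$ on its complement.
\end{proof}

\section{Elliptic fibrations for $r=0$ and $r=1$}

\subsection{$r=0$}

Here $N=S$, and all symbols are nef by Lemma~\ref{positive}. In view of Lemma~\ref{moves} and Proposition~\ref{torelli}, Theorem~\ref{main1}(1) will follow if every $g\in\Aut(X)$ acts on $S^*/S$ like an element of $\Aut(C_1)\times\Aut(C_2)$.

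By Proposition~\ref{walls} and Lemma~\ref{moves}, we have $\mathrm O^+(S)\subset\tO(S)\,\Sigma$. Thus $g\Phi$ is $\tO(S)$-equivalent to $\Phi$ or $\Psi$. By Proposition~\ref{torelli} we may assume that $g\Phi$ is $\Phi$ or $\Psi$. The second case is excluded, because the smooth fibers $C_2$ and $C_1$ are not isomorphic.

So $g$ induces an automorphism of the $x_1$-line preserving the four branch points. It lifts to a map $T\mapsto\epsilon(T)+i$ on $C_1$, with $\epsilon\in\Aut(C_1)$ and $i\in I$. After dividing $g$ by this map, we are left with an automorphism of the generic fiber of $x_1$. This fiber is a quadratic twist of $C_2$ with Mordell-Weil group $J$, so the automorphism comes from $J\rtimes\Aut(C_2)$. Since translations by $I\times J$ act trivially on $S^*/S$, we are done.

\subsection{Two lemmas on lattices}

Let $L$ be an even lattice, and let $\delta\in L^*$ satisfy $\delta\cdot L=\Z$ and $\delta^2<0$. Assume that $L_\delta=\delta^\perp\cap L$ contains $U$.

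\begin{lem}\label{witt}
If $\delta'\in\delta+L$, $\delta'^2=\delta^2$ and $\delta'\cdot L=\Z$, then $\delta'=g\delta$ for some $g\in\tO(L)$.
\end{lem}

\begin{proof}
The orthogonal projection $L^*\to L_\delta^*$ is onto, with kernel $\Z\delta$. The map $\theta(z)=(z+L,\,z\cdot\delta)$ on $L^*$ has kernel $L_\delta$ and image
\[
G=\{(z+L,t)\in(L^*/L)\times\Q:\ t\equiv z\cdot\delta\bmod\Z\}.
\]
So $L_\delta^*/L_\delta=G/\Z(\delta+L,\delta^2)$, with the quadratic form $z^2-t^2/\delta^2$ modulo~$2$. Starting from $\delta'$, we obtain a map $\theta'$ onto the same group $G$, and the same quotient and form.

By \cite[Theorem~1.14.2]{Nik}, an even lattice containing $U$ is determined by its signature and discriminant form, and every automorphism of that form is induced by an isometry. Hence some isometry $g:L_\delta\to L_{\delta'}$ induces the identity on this quotient of $G$. Extend it to $L\otimes\Q$ by $g\delta=\delta'$. Given $z\in L^*$, choose $z'\in L^*$ with $\theta'(z')=\theta(z)$. Then $gz-z'\in L_{\delta'}$, so $gz\in z+L$. Thus $g\in\tO(L)$.
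\end{proof}

\begin{lem}\label{omega}
Let $e\in L$ satisfy $e^2=0$ and $e\cdot L=\Z$. The set
\[
\Omega(e)=\{\delta'\in\delta+L:\ \delta'^2=\delta^2,\ \delta'\cdot e=1\}
\]
is nonempty, and the stabilizer of $e$ in $\tO(L)$ is transitive on it. Moreover, $\delta\cdot ge=1$ for some $g\in\tO(L)$.
\end{lem}

\begin{proof}
Choose $\omega\in\delta+L$ with $\omega\cdot e=1$. Since $\delta^2-\omega^2$ is an even integer,
\begin{equation}\label{delta}
\omega+\tfrac12(\delta^2-\omega^2)\,e\in\Omega(e).
\end{equation}
Lemma~\ref{witt} now gives the last assertion. If $\delta',\delta''\in\Omega(e)$, then $\lambda=\delta''-\delta'$ is in $L\cap e^\perp$. The Eichler transvection
\[
z\longmapsto z+(z\cdot e)\lambda-(z\cdot\lambda)e-\tfrac12\lambda^2(z\cdot e)e
\]
belongs to $\tO(L)$, fixes $e$, and takes $\delta'$ to a vector $\delta''+ne$. Comparing norms, we get $n=0$.
\end{proof}

\subsection{$r=1$}

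Let $H=\Z\varphi$ and $d=\deg\varphi$. Define $\delta\in N^*$ by $\delta\cdot(v;n\varphi)=n$. Then $\delta^2=-1/d$ and $N_\delta=S$.

By Lemma~\ref{omega}, each $e\in\mathscr E$ is $\tO(N)$-equivalent to a class $(v;\varphi)$. Here $v^2=d>0$, and by Lemma~\ref{moves} we can take $v\in P$. So every orbit contains a symbol with last entry $\varphi$.

Suppose that $g\in\tO(N)$ takes one such symbol $e=(v;\varphi)$ to another $e'=(v';\varphi)$. Both $\delta$ and $g\delta$ belong to $\Omega(e')$, so by Lemma~\ref{omega} we may assume $g\delta=\delta$. Then $g$ preserves $S$ and takes $v$ to $v'$. For $z\in N^*$ we have $gz-z\in N\cap\delta^\perp=S$. Since $N^*$ projects onto $S^*$, this shows $g\in\tO(S)$. By Lemma~\ref{moves}, the symbols are related by moves. Conversely, moves are realized in $\tO(S)\subset\tO(N)$.

By Proposition~\ref{torelli}, the map $e\mapsto\pi_e$ is therefore the bijection of Theorem~\ref{main1}(2). It remains to show that $\pi_e$ is given by $|e|$ itself.

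\begin{prop}\label{pencil}
For a symbol $e=(v;\varphi)$, the system $|e|$ is a pencil with moving part $|e^\flat|$. We have $e^\flat=e$ unless some $z\in S$ satisfies $z^2=0$ and $z\cdot v=1$.
\end{prop}

\begin{proof}
There is nothing to prove if $e$ is nef. So let $R=(w;n\varphi)$ be a $(-2)$-curve with $e\cdot R=-l<0$. Then $v\cdot w=nd-l$ and $w^2=n^2d-2$. Lemma~\ref{positive} gives $1\le l\le nd$. The Hodge index inequality $(v\cdot w)^2\ge v^2w^2$ reads
\[
l(2nd-l)\le2d .
\]
The left side increases with $l$ in our range. Hence $n=1$, and either $l=1$ or $l=d=2$. In the latter case $v\cdot w=w^2=0$, so $w=0$, contrary to $\rho\cdot R>0$. Thus $l=1$. The class $z=e-R$ is both the reflection of $e$ in $R$ and the result of removing the fixed component $R$. It satisfies
\begin{equation}\label{unigonal}
z\in S,\qquad z^2=0,\qquad z\cdot v=1 .
\end{equation}

Now consider any $z$ with \eqref{unigonal}. If $z\in P$, it is nef. Otherwise $z\cdot w<0$ for a wall $w$ of $P$. Since $v\cdot s_wz$ is a positive integer and $v\cdot w\ge0$, we must have $v\cdot w=0$. Thus $s_wz$ again satisfies \eqref{unigonal}. The vector $z-v/d$ lies in the negative definite space $v^\perp$ and has norm $-1/d$. So $(z\cdot w)^2\le|w^2|/d$, and $z\cdot w=-1$.

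If $w$ is a basic curve, it is a fixed component of $|z|$, and $s_wz=z-w$. If $w=w_\sigma$, then $d=1$ and equality holds above, so $w=\pm(z-v)$. Hence $\sigma=\varphi|_I+j$ for some $j\in J$. The graphs of $\varphi+j$ and $-\varphi+j$ give two disjoint $(-2)$-curves with classes $(w;\pm\varphi)$. Each has product $-1$ with $z$, so both are fixed components. Removing them, or reflecting in them, gives $z-2w=s_wz$.

In either case $\rho\cdot z$ decreases. After finitely many steps we reach $e^\flat$, having removed only fixed components.
\end{proof}

\section{Elliptic fibrations for $r=2$ and $r=4$}

\subsection{Reduced symbols}

A symbol $e$ is reduced if and only if it is nef. Indeed, the classes $Z$ in the definition are effective by Riemann-Roch. Conversely, a curve $R$ with $e\cdot R<0$ is a $(-2)$-curve different from the $A_{ij}$, and $e-R$ is effective. Since $\Phi$ and $\Psi$ are nef, $R$ is one of the classes $Z$.

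\begin{lem}\label{descent}
Every $(v_0;\varphi_0)\in\mathscr E$ is $\tO(N)$-equivalent to a reduced symbol $(v;\varphi)$ with $\deg\varphi\le\deg\varphi_0$.
\end{lem}

\begin{proof}
Among the equivalent classes in $\mathscr E$, choose $e=(v;\varphi)$ with $v^2=\deg\varphi$ least, and then with $\rho\cdot v$ least. The descent in the proof of Lemma~\ref{moves} shows $v\in P$.

Suppose that $e\cdot R=-l<0$ for a $(-2)$-curve $R=(w;\psi)$. Reflection gives $(v';\varphi-l\psi)\in\mathscr E$, where $v'=v-lw$ lies in the closed positive cone. We have
\[
v^2-v'^2=2l\,v\cdot w-l^2w^2=l\,(v+v')\cdot w .
\]
If $w^2<0$, the middle expression is nonnegative by Lemma~\ref{positive}. If $w^2\ge0$, then $w$ is in the closed positive cone and the last expression is nonnegative. As $\rho\cdot v'<\rho\cdot v$, this contradicts the choice of $e$.
\end{proof}

\subsection{A bound for the isogeny}

To finish the proof of Theorem~\ref{main1}, we have to find in the $\tO(N)$-orbit of each $e\in\mathscr E$ a class with $\deg\varphi\le\Delta^c$. We call a rational number \emph{small} if its numerator and denominator are bounded by a power of $\Delta$, with an absolute and effectively computable exponent. The exponent may grow at each of the boundedly many steps below.

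By Lemma~\ref{NS}, $\Delta$ is $16$ times the Gram determinant of the form $\deg$ on $H$; in particular $\Delta>1$. So a Minkowski-reduced basis $\varphi_1,\dots,\varphi_r$ of $H$ has small degrees. Put
\[
L_s=\{(v;\varphi)\in N:\ \varphi\in\Z\varphi_1+\dots+\Z\varphi_s\}\qquad(0\le s\le r),
\]
and let $\delta_s\in L_s^*$ give the coefficient of $\varphi_s$. Its kernel is $L_{s-1}\supset U$. The numbers $\det L_s$ and $\delta_s^2=\det L_{s-1}/\det L_s$ are small.

\begin{lem}\label{small}
Let $s\ge1$, and let $y\in L_s^*$ have small positive norm. Then $\delta_s\cdot gy$ is small for some $g\in\tO(L_s)$.
\end{lem}

\begin{proof}
Write $L=L_s$. The form $2(z\cdot y)^2/y^2-z^2$ on $L$ is positive definite. It has determinant $|\det L|$, and its values have a small common denominator. The vectors of a Minkowski-reduced basis for it therefore have small products with each other and with $y$. We call a vector small if its coordinates in this basis are small.

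We first find a small isotropic $z\in L$ with $z\cdot L=\Z$. Cassels \cite{Ca} proved that an isotropic integral quadratic form in $n$ variables, with coefficients bounded by $B$, has a nontrivial integral zero of size $O_n(B^{(n-1)/2})$, with an explicit constant. This gives a small primitive isotropic vector $z_0$. Let $z_0\cdot L=d_0\Z$; then $d_0$ divides $\det L$.

Since $L$ contains $U$, it is generated by isotropic vectors whose product with $L$ is $\Z$. (If $\epsilon,\epsilon'$ is the standard basis of $U$, take $\epsilon$ and the vectors $\lambda+\epsilon'-\frac12\lambda^2\epsilon$ with $\lambda\in U^\perp$.) For each prime $p\mid2\det L$, let $p^{n_p}$ exactly divide $d_0$. Choose one of these generators, $z_p$, such that $p^{n_p}$ exactly divides $z_p\cdot z_0$. By the Chinese remainder theorem, there is a small $t\in L$ with $t\equiv z_p\bmod p^{n_p+1}L$ for all these $p$. The vector
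\[
z_1=(t\cdot z_0)\,t-\tfrac12t^2z_0
\]
is small and isotropic, and $z_1\equiv(z_p\cdot z_0)z_p\bmod p^{n_p+1}L$. Let $z$ be a primitive vector on the line through $z_1$. Modulo each $p$ it is a unit multiple of $z_p$. The generator of $z\cdot L$ divides $\det L$ and is prime to it, so $z\cdot L=\Z$.

By the Euclidean algorithm there is now a small $\omega\in\delta_s+L$ with $\omega\cdot z=1$. Formula \eqref{delta} gives a small $\delta'\in\Omega(z)$. By Lemma~\ref{witt} we have $g\delta'=\delta_s$ for some $g\in\tO(L)$. Then $\delta_s\cdot gy=\delta'\cdot y$ is small.
\end{proof}

Now let $e\in\mathscr E$, and denote by $e_s$ its projection to $L_s^*$. We have
\[
e_{s-1}^2=e_s^2+(\delta_s\cdot e_s)^2/|\delta_s^2| .
\]
By Lemma~\ref{omega} we may assume $\delta_r\cdot e=1$, so that $e_{r-1}^2$ is small and positive. If $e_s^2$ is small and positive, we apply to $e$ the element of $\tO(L_s)\subset\tO(N)$ given by Lemma~\ref{small}. This makes $e_{s-1}^2$ small and positive. After $r-1\le3$ steps, $e_0^2=\deg\varphi$ is small. If necessary, an element of $\tO(S)$ returns the class to the closed positive cone. Lemma~\ref{descent} and Proposition~\ref{torelli} complete the proof of Theorem~\ref{main1}.

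\section{Elliptic parameters and defining equations}

We prove the three parts of Theorem~\ref{main2} in turn.

\subsection{Elliptic parameters}

\begin{lem}\label{RR}
For every $Z\in N$, the space $V(Z)$ is $H^0(X,Z)$, realized in $k(X)$ up to a common factor.
\end{lem}

\begin{proof}
Let $(d_1,d_2)$ be the bidegree of $p$, and put $\mu_{ij}=(m'_{ij}-\alpha_i-\beta_j)/2$. Let $\Phi_0,\Psi_0$ be the polar divisors of $x_1,x_2$. Then $Z_0$ is the class of
\[
D_{\alpha,\beta}=\sum\alpha_iF_i+\sum\beta_jG_j+\Bigl(d_1\Phi_0+d_2\Psi_0-\sum\mu_{ij}A_{ij}\Bigr).
\]
The quotient $X/\iota$ is the blow-up of $\Proj^1\times\Proj^1$ at the points $R_{ij}$, and the divisor in parentheses is pulled back from it. An $\iota$-invariant function has even order along $F_i$ and $G_j$. So the invariant part of the Riemann-Roch space of $D_{\alpha,\beta}$ consists of the forms $p$ satisfying (L1).

The function $\tau=y_1y_2/\bigl(\prod\ell_i^{\alpha_i}\prod(\ell'_j)^{\beta_j}\bigr)$ is anti-invariant. From $\tau^2=\prod\ell_i^{1-2\alpha_i}\prod(\ell'_j)^{1-2\beta_j}$ we find $(\tau)=D_{1-\alpha,1-\beta}-D_{\alpha,\beta}$. Hence the anti-invariant part consists of the $\tau q$ with $q$ satisfying (L1). This identifies $H^0(X,Z_0)$ with the functions \eqref{ansatz} subject to (L1).

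If $\varphi\ne0$, then $Z=Z_0-\Gamma_{-\varphi}$. The class $Z_0$ has degree $Z_0\cdot\gamma_\varphi$ on $\Gamma_{-\varphi}$. The points in (L2) are distinct points of this curve, lying on no basic curve. So (L2) says that the section vanishes along $\Gamma_{-\varphi}$.
\end{proof}

Take $Z=e$. By \S\S3 and 4 we have $\dim V(e)=2$. It remains to count equations and unknowns. The cases $e=\Phi,\Psi$ are immediate. In all other cases $a',b'\ge1$, so all the degrees and orders prescribed for $p,q$ are at least $-1$. Put $\epsilon=(|\alpha|-2)(|\beta|-2)$. The number of coefficients of $p$ and $q$ is $(a'b'+\epsilon)/2$. The number of equations (L1) is
\[
\sum_{i,j}\frac{m_{ij}'^2+(\alpha_i+\beta_j-1)^2-1}4=\frac14\sum m_{ij}'^2-2+\frac\epsilon2 .
\]
The difference is $Z_0^2/2+2$, which is $2$ if $\varphi=0$.

If $\varphi\ne0$, then (L2) adds $Z_0\cdot\gamma_\varphi+1=v\cdot\gamma_\varphi+\deg\varphi-1$ equations. This number is nonnegative by Lemma~\ref{positive}, and the difference becomes $e^2/2+2=2$. So $M$ has size $n\times(n+2)$ and rank $n$. By Cramer's rule the two determinants in Theorem~\ref{main2}(1) form a basis of $V(e)$, and their quotient is an elliptic parameter.

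\subsection{Defining equations}

A class of norm $-2$ having product $1$ with $e^\flat$ is effective, and its horizontal component is a section. Since $\rho$ is ample, the class $O$ is itself a section. Take a minimal Weierstrass model $y^2=(\text{cubic in }x)$ with zero section $O$. As $X$ is a $K3$ surface, $H^0(X,2O+4e^\flat)$ has the basis $1,u,\dots,u^4,x$. By Lemma~\ref{RR}, $\xi$ is thus a fractional linear function of $x$ over $k(u)$.

For any $f\in k(X)$ we have $du\wedge df=(\partial f)\,dx_1\wedge dx_2/(y_1y_2)$. The regular $2$-form $dx_1\wedge dx_2/(y_1y_2)$ is a constant multiple of $du\wedge dx/y$. Hence $\partial u=0$, and $\partial x$ is a nonzero constant multiple of $y$. So $(\partial x)^2$ is a cubic in $x$ defining $E$. Regard it as a binary quartic. Then $(\partial\xi)^2=Q(\xi)$, where $Q$ arises from this quartic by a linear substitution and multiplication by a square.

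The right side of \eqref{weier} is the classical cubic resolvent of $Q$. It is unchanged by reversing the order of the $q_s$. Replacing $Q(t)$ by $Q(t+\lambda)$ translates $x$ by $q_3\lambda+2q_4\lambda^2$. Scaling $t$, or multiplying $Q$ by a square, only rescales $x$ and $y$. Finally, when $q_4=0$ it equals $q_3^2Q(x/q_3)$. Therefore \eqref{weier} is an equation of $E$. The last formula of Theorem~\ref{main2}(2) is the Taylor expansion of $Q$ at $\xi$, because $(\partial\xi)^{-1}\partial$ acts on $k(u)(\xi)$ as $d/d\xi$.

\subsection{Mordell-Weil lattices}

The lattices $W$ for $e$ and for $e^\flat$ are isometric, so the description of $E(k(u))$ and of the MWL is that of Shioda \cite{Sh}. If $r=1$, then $N=S\oplus\Z e$ as a group, and hence $W=v^\perp\cap S$. Since $v\in P$ and $v^2>0$, the roots of \S2.2 orthogonal to $v$ give a finite root system. By Proposition~\ref{walls}, its simple roots are the walls containing $v$. After doubling the roots of norm $-1$, we have a crystallographic system with norms $-2$ and $-4$. The lattice $W_0$ is spanned by its vectors of norm $-2$. The short roots of $B_l$, $C_l$, $F_4$ form $lA_1$, $D_l$, $D_4$, and this proves Theorem~\ref{main2}.

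\section{Two special cases}

\subsection{An isogeny of degree $2$}

We return to Example~\ref{ex2}. Let $g=x_1^2+c_1x_1+c_0$ and $\kappa,\kappa'=c_1\pm2\sqrt{c_0}$, and take
\begin{gather*}
C_1:y_1^2=x_1g,\qquad C_2:y_2^2=x_2(x_2-\kappa)(x_2-\kappa'),\\
\varphi(x_1,y_1)=\bigl(g/x_1,\ y_1(x_1^2-c_0)/x_1^2\bigr).
\end{gather*}
Number the $2$-torsion points of each curve by $0,1,2,3$, so that $1$ is the point $(0,0)$. Then $(a',b')=(4,3)$, and we can take $\alpha=0$, $\beta=(1,0,0,0)$. Condition (L1) says that $p$, of bidegree $(2,1)$, vanishes at $R_{21}$ and $R_{31}$, while $q$ is a constant. On $\Gamma_{-\varphi}$ we have $x_1x_2=g$ and $y_1y_2=-x_2(x_1^2-c_0)$. Hence
\[
u=\frac{y_1y_2+x_2(x_1^2-c_0)}{x_1x_2-g}.
\]
The identity $(y_1y_2)^2-x_2^2(x_1^2-c_0)^2=x_2(x_1x_2-g)(gx_2-\kappa\kappa'x_1)$ turns this into
\[
(x_2+u)^2x_1^2+\bigl(c_1(x_2^2+u^2)-(\kappa\kappa'+u^2)x_2\bigr)x_1+c_0(x_2-u)^2=0 .
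\]
The discriminant with respect to $x_1$ is the quartic
\[
(x_2-\kappa)(x_2-\kappa')(\kappa x_2-u^2)(\kappa'x_2-u^2),
\]
and we obtain the defining equation
\[
y^2=x\bigl(x+(\kappa-\kappa')^2u^2\bigr)\bigl(x+(u^2-\kappa\kappa')^2\bigr).
\]
It has fibers $\mathrm I_4$ at $u=0,\infty,\pm\sqrt{\kappa\kappa'}$, and fibers $\mathrm I_2$ at $u=\pm\kappa,\pm\kappa'$. This agrees with Theorem~\ref{main2}(3). The walls containing $v$ are $F_2,F_3,G_0,G_1$ and the twelve $A_{ij}$ with $m_{ij}=0$, and they form the diagram $4A_3+4A_1$. The Mordell-Weil rank is $17-16=1$.

\subsection{Mordell-Weil rank $17$}

We prove Corollary~\ref{c35}. By Theorem~\ref{main2}(3), the symbol $(v;\varphi)$ gives rank $17$ if and only if $v$ is positive on all basic curves. Since $\rho$ has product $1$ with each of them, this means that $z=v-\rho=(a,b,m)$ satisfies (S1). As $\varphi$ is not divisible by $2$, we have $\bar z\ne0$. So $m\ne0$ and $a,b\ge1$. To estimate the norm we may assume $a\le b$. Then
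\[
\deg\varphi=28+6(a+b)-\sum m_{ij}+z^2\ \ge\ 28+2a+6b+z^2 .
\]
Condition (S2) for $v$ reads $\sum_im_{i\sigma(i)}\le a+b+8$. Thus $(a,b+8,m)\in P$, and Proposition~\ref{walls} gives $z^2+8a\ge0$. If $b\ge a+2$, it follows that $\deg\varphi\ge40$.

Let $b\le a+1$. The row and column sums of $m/b$ are at most $1$, so $m/b$ is dominated by a convex combination of permutation matrices. Hence $\sum m_{ij}^2\le b(a+b+8)$, and
\[
\deg\varphi\ge28+2a+2b-\tfrac12b(b-a).
\]
This is at least $36$ if $a\ge2$. If $a=1$, each column of $m$ has a single entry $1$, and $\deg\varphi=28+7b$.

So $\deg\varphi\ge35$, with equality only if $z=w_\sigma$. By \eqref{glue} we then have $\sigma=\varphi|_I+j$ with $j\in J$. Conversely, if $\deg\varphi=35$, these four vectors $\rho+w_\sigma$ do give symbols, and they are related by (M1). The MWL is an even lattice of rank $17$ and determinant $560$ with no vector of norm $2$.

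\section{Closing remark}

Two questions are left open by our method.

\begin{problem}
For $r=2$ and $r=4$, find moves which account for all repetitions among the reduced symbols, and find the best exponent $c$ in Theorem~\ref{main1}.
\end{problem}

\begin{problem}
Extend Theorems~\ref{main1} and~\ref{main2} to characteristic $2$, for those pairs whose Kummer surface is a $K3$ surface.
\end{problem}

The lemmas of \S3.2 remain available in characteristic $2$. However, the sixteen nodes of the quotient are replaced by worse singularities, so both the polyhedron $P$ and the conditions (L1) have to be changed.

\end{document}
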